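# Breaking the Factor 2 for Stochastic Matching with Timeouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Stochastic Matching* we probe the edges of a graph, each of which exists with a known probability. An edge found to exist must join the matching, and every node has a timeout that limits the probes on its edges. For general graphs the best published approximation factor is about 2.54, and even for unit profits it is 2. We give a $(2-\varepsilon)$-approximation for general graphs with arbitrary profits, probabilities and timeouts, where $\varepsilon>0$ is an absolute constant.

The first ingredient is an ordering of the edges in which the timeouts cost nothing in a union bound. The second is a probing rule that beats this union bound for one class of edges. Patching it with algorithms for the other classes gives the result.

## 1 Introduction

Stochastic Matching was proposed by Chen et al. [8] as a model of kidney exchange and online dating. The input is a simple graph with edge set $E$. Every edge $e$ has a probability $p_e\in(0,1]$ and a profit $w_e>0$, and every node $v$ has a timeout $t_v\ge1$.

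An algorithm adaptively probes edges whose endpoints are both unmatched. A probe of $e$ succeeds independently with probability $p_e$, and then $e$ is matched. No edge is probed twice, and at most $t_v$ edges of the set $E(v)$ incident to $v$ are probed. We compare the expected profit with that of the best adaptive strategy.

For general graphs, Bansal et al. [3] gave a 4-approximation. The factor was lowered to 3.709 by Adamczyk, Grandoni and Mukherjee [2], to 3.224 by Baveja et al. [4], to 2.62 by Brubach et al. [6], and to 2.54 by Pollner et al. [15]. For unit profits the greedy algorithm has factor 2 [1]. Factors below 2 have been published for bipartite graphs and for instances without timeouts.

### 1.1 Our Results

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ such that Stochastic Matching in general graphs has a polynomial-time expected $(2-\varepsilon)$-approximation algorithm.*

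Our $\varepsilon$ is extremely small, and we do not compute it.

We round a configuration LP. An endpoint can block an edge by being matched or by running out of probes. In Section 2 we order the edges so that these two risks together cost no more than the first alone. A union bound over the two endpoints then gives every edge half of its LP value.

To do better, we show that the two endpoints are sometimes blocked simultaneously (Section 3). This lets us give a *favored* class of edges a fraction $\frac12+\delta$ of their value, while the others get about $\frac12-\delta$.

If the favored edges carry little more than half of the LP value, or less, we use other algorithms (Section 4). Most of the remaining edges use a negligible part of one endpoint. We can collect nearly all of their value, together with a little of the favored value.

### 1.2 Related work

For bipartite graphs, Derakhshan, Ghasemi and MacRury [9] obtain a 0.58 fraction of the optimum, and Borodin and MacRury [5] obtain $1-1/e$ when only one side has timeouts. Without timeouts, Fu et al. [11] obtain $8/15$ in general graphs, which was slightly improved in [14].

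We use several known ideas.

- Configuration LPs for timeouts come from [5, 7]. We impose one at every node.
- Dumping factors, simulated probes and patching appear in [2], which builds on Ma [13].
- Ezra et al. [10] combine exact probing probabilities with a union bound, and improve on it through joint blocking.
- Gamlath et al. [12] decompose LP solutions into random orders.
- Our slots resemble those of Shmoys and Tardos [17].

For standard facts on polymatroids, matchings and the ellipsoid method, see [16].

## 2 Scheduling the Edges

### 2.1 The linear program

A *list* at $v$ is a sequence of distinct edges of $E(v)$, which are probed until the first success. The *reach* of an edge is the probability that it is probed. Let $P_v(k)$ be the set of nonnegative vectors dominated by the reach vector of a random list of length at most $k$.

To *simulate* a probe of $e$ is to flip a coin of bias $p_e$ and proceed as if it were the outcome. This gives no profit and uses no probe. With simulation, every vector of $P_v(k)$ is exactly a reach vector. Consider

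$$\max\Big\{\sum_e w_ep_ex_e\;:\;x|_{E(v)}\in P_v(t_v)\text{ for all }v\Big\}.\tag{LP-CONF}$$

**Lemma 1.** *The optimal value $LP$ of LP-CONF is at least the optimal expected profit, and it can be computed in polynomial time.*

*Proof.* Fix the randomness of the optimal strategy and the outcomes of all edges outside $E(v)$. The edges it probes at $v$, as long as they fail, form a list. So its probing probabilities are feasible.

For weights $\omega\ge0$, let $M(k)$ be the maximum of $\sum\omega_ep_ex_e$ over $P_v(k)$. An optimal list is sorted by decreasing weight. Hence adding an edge $e$ of largest weight acts, for $k\ge1$, by

$$M(k)\leftarrow\max\{M(k),\;p_e\omega_e+(1-p_e)M(k-1)\}.\tag{1}$$

We can therefore optimize over $P_v(k)$, and the ellipsoid method applies. ∎

Fix an optimal $x$ and delete the edges with $x_e=0$. Put $z_e=p_ex_e$. For a set of edges $K$, put

$$z(K)=\sum_{e\in K}z_e,\qquad w(K)=\sum_{e\in K}w_ez_e,\qquad \bar p(K)=\prod_{e\in K}(1-p_e).$$

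Every $K\subseteq E(v)$ satisfies $z(K)\le1-\bar p(K)$.

### 2.2 The schedule

We build the probing order from back to front. "Earlier" and "later" always refer to the final order. To *place* some edges is to put them in front of all edges placed so far. The variable $a_v$ equals 1 minus the $z$-value of the unplaced edges at $v$. The set $Q$ holds the waiting edges, which leave it when placed.

> **Algorithm 1.** For each edge $e$, in nonincreasing order of $p_e$:
>
> 1. Call an endpoint $v$ of $e$ *shared* if $x_e\le a_v+z_e$, and *private* otherwise. If $e$ has a shared endpoint, make one such endpoint its *owner* and place $e$. Otherwise add $e$ to $Q$.
> 2. Let $\pi$ be the probability of the next edge, or 0 if there is none. Repeat the following while possible, giving priority to (a).
>    - (a) If $f\in Q$ has an endpoint $u$ with $x_f\le a_u+\frac32z_f$, place $\{f\}$ as a *block* with owner $u$.
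>    - (b) If some nonempty $K\subseteq Q\cap E(u)$ satisfies $(\hat a+z(K))\bar p(K)\le\hat a$, where $\hat a=a_u/(1-\pi)$, place a minimal such $K$ as a block with owner $u$.

Rule (b) can be implemented by minimizing the submodular function $z(K)-\hat a/\bar p(K)$.

The *level* of $v$ at a point of the order is 1 minus the $z$-value of the earlier edges at $v$. A *run* at $v$ is the set of edges private at $v$ that are placed in one iteration.

**Lemma 2.**

1. *Every edge is placed. Edges with $p_e>2/3$ come after all others and are alone in their runs. No edge has a smaller probability than an earlier edge with a shared endpoint.*
2. *If $v$ has level $a$ before a run $K$ and level $a'$ after it, then $a\,\bar p(K)\ge a'$.*
3. *For each block $K$ we can compute a random* draw *$\sigma$, consisting of an order of $K$ and masses $x^\sigma_f\ge0$, such that $\mathbb E[x_f^\sigma]=x_f$, $\sum_f p_fx^\sigma_f=z(K)$ and*
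$$x_f^\sigma\le a_f^\sigma+z_f-z_f^2/2.$$
*Here $a^\sigma_f$ is the level of the owner at $f$, computed with the masses $x^\sigma$. Moreover $x_f^\sigma\ge a_f^\sigma$ whenever $f$ precedes an edge of positive mass in the draw.*

*Proof.* (1) In the last iteration $\hat a=a_u$ and $a_u+z(Q\cap E(u))=1$. So the condition of rule (b) holds for $Q\cap E(u)$ until $Q$ is empty. Rule (a) applies at once to every edge with $p_e\ge2/3$. An edge with a shared endpoint is placed in its own iteration.

(2) If $p_e=1$ there are no runs. Otherwise, at the start of the iteration of $e$, put $\hat a=a_v/(1-p_e)$. Every nonempty $K\subseteq Q\cap E(v)$ satisfies $(b+z(K))\bar p(K)>b$ for $b=\hat a$, and hence for all $b\le\hat a$.

If $v$ is a shared endpoint of $e$, or not an endpoint, then $a'\le\hat a$ and the claim follows. If $v$ is a private endpoint, then $a'=a_v$ and $a_v+z_e>\hat a$. So also $(a_v+z_e+z(K))\bar p(K)(1-p_e)>a_v$, including for $K=\emptyset$.

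(3) Rule (a) is immediate. For rule (b), let $A=\hat a+z(K)$. For $\emptyset\ne K'\subsetneq K$, minimality applied to $K\setminus K'$ gives
$$A-z(K')>\hat a/\bar p(K\setminus K')\ge A\,\bar p(K').$$
Thus $z|_K$ is a base of the polymatroid with rank function $\min\{A(1-\bar p(K')),z(K)\}$. Write it as a convex combination of greedy bases. In each of them $x_f^\sigma\le a^\sigma_f+(\hat a-a_u)$, with equality before the last edge of positive mass.

Since rule (a) does not apply, $a_u<x_f(1-\frac32p_f)$. As $\pi\le p_f$,
$$\hat a-a_u\le \frac{a_up_f}{1-p_f}\le z_f(1-p_f/2)\le z_f-z_f^2/2.\qquad∎$$

### 2.3 Slots

Each private edge at $v$ will have a probe of its own. The shared edges are grouped into *slots*, with one probe per slot.

Scan the edges at $v$ backwards with a variable $U$, initially equal to the final level.

- Passing a run $K$ divides $U$ by $\bar p(K)$.
- Passing mass $\xi$ of a shared edge $e$, whose total mass is $x_e$, subtracts $(1-p_e)\xi$ from $U$.
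- When $U=0$ and we must pass more mass with $p_e<1$, we open a new slot and set $U$ to the current level.

A shared edge meets at most two slots of $v$. We cut every edge into at most three consecutive *pieces*, so that each piece lies in one slot at each shared endpoint.

Let $a$ be the level, and let $F=a-U$. By Lemma 2(2), $0\le U\le a$ outside runs. Going forwards within a slot, $F$ drops by $\xi$ at a piece of mass $\xi$. Across a run it becomes at most $(a'/a)F$. We obtain two facts.

- **(F1)** The value of $F$ before a piece is at least the total mass of that piece and the later pieces of its slot.
- **(F2)** Every slot other than the first and the last has mass at least the level at its end.

**Lemma 3.** *The number of slots plus the number of private edges at $v$ is at most $t_v$.*

*Proof.* Edges with $p_e=1$ form at most one slot, so assume that some edge at $v$ has $p_e<1$. While scanning backwards, we assign nondecreasing weights $\omega_e$. Let $M$ be the function in (1) for the scanned edges. Let $j$ count the private edges and the completed slots scanned so far. We maintain a function $H$ such that

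$$M(k)\le H(k)\ \ (k\ge0),\qquad \sum_{\text{scanned}}\omega_ez_e\ge(a-U)H(j+1)+U\,H(j).\tag{2}$$

Give weight 1 to the edges with $p_e=1$. Then (2) holds with $j=0$, $H(0)=0$ and $H(k)=1$ for $k\ge1$.

Consider an iteration whose edge has probability $\pi<1$. Keep the values $H(j)$ and $H(j+1)$, and let $\Delta$ be their difference. Put $\omega=H(j)+\Delta/\pi$, and redefine $H$ on all integers by
$$H(k)=\pi\omega+(1-\pi)H(k-1).$$
The increments of $H$ are $\Delta(1-\pi)^{k-j}$. Since $\pi$ only decreases, neither $\omega$ nor any $H(k)$ with $k\ge0$ decreases. All edges placed in this iteration get weight $\omega$.

*A shared edge* has probability $\pi$, so (1) preserves $M\le H$. Mass $\xi$ adds $\xi(H(j+1)-(1-\pi)H(j))=\xi\pi\omega$ to both sides of the second inequality. Opening a slot changes neither side.

*For each edge $f$ of a run $K$*, replace $H(k)$ by $p_f\omega+(1-p_f)H(k-1)$ and increase $j$. As $p_f\ge\pi$, this does not decrease $H$. It preserves both $M\le H$ and the recursion. Over the whole run, the right side of the second inequality grows by
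$$(a-a')\,\omega-\big(\omega-H(j+1)\big)\big(a\,\bar p(K)-a'\big)\le\omega\,z(K).$$
Here $H(j+1)\le\omega$ is the value before the run was scanned, and we used Lemma 2(2).

At the end $a=1$, and feasibility of $x$ gives $H(t_v)\ge(1-U)H(j+1)+UH(j)$. The function $H$ is strictly increasing, so $t_v\ge j$. If the current slot is nonempty, then $U<1$ by (F1), and so $t_v\ge j+1$. ∎

## 3 Probing with Dumping Factors

### 3.1 Classes of edges

Let $\zeta>0$ be a small constant fixed in Section 4.3, and let $\mu=\zeta/64$. For a constant $\kappa\le\mu/100$, put $\varphi=\kappa\zeta/16$ and $\theta=\kappa/16$. Lemma 5 will provide a constant $\eta>0$ that depends only on $\kappa$ and $\zeta$. Let $\delta$ be a constant much smaller than all of these, and put
$$\delta'=\zeta\delta/4,\qquad\kappa'=\delta^4,\qquad c=\tfrac12-\delta-\delta'.$$

Let $r_v(e)$ be the $z$-value of $e$ and all later edges at $v$.

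Suppose that $f=vy$ is a single piece, shared at $v$ and private at $y$, with $x_f\ge\mu$. A later piece of its slot is a *rival* of $f$ if it belongs to an edge $uv$ with $z_{uy}\ge\mu$. There are at most $3/\mu$ rivals of $f$.

Each edge belongs to the first of the following classes that fits it.

- **Late edges.** An edge $e$ with $p_e\le2/3$ is *late at $v$* if $v$ has level at most $\kappa$ at $e$. If $v$ owns a block containing $e$, we require instead that $\mathbb E[x_e^\sigma\mathbf 1(a_e^\sigma\le\kappa)]\ge x_e/2$.
- **Undecided edges $N$.** These are the edges with $p_e>2/3$ and $\min_v r_v(e)\in(\kappa',\kappa]$. We also include every edge having a rival whose mass lies in $(\kappa',\kappa]$, or whose other endpoint $u$ is private with level in $(\kappa',\kappa]$.
- **Nearly certain edges $D$.** These have $p_e>1-\varphi$ and $r_v(e)>\kappa$ at both endpoints.
- **Favored edges $T$.** These are all the others.

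A rival of a favored edge is *tiny* if its mass is at most $\kappa'$. It is *light* if its mass exceeds $\kappa$ and $u$ is private with level at most $\kappa'$. Any other such rival has mass above $\kappa$, and $u$ is either shared or has level above $\kappa$.

### 3.2 The algorithm

**Adjustments.** We change the schedule in three ways.

1. If $p_e>2/3$ and $r_v(e)\le\kappa'$, then $e$ *ignores* $v$. It leaves the slots of $v$, and it neither reads nor changes the state of $v$. All later edges at $v$ ignore $v$ too.
2. Each light rival is *advanced* to just before the earliest favored edge of which it is a rival.
3. In each draw, the favored edges with $x_f^\sigma\le\kappa/2$ move to the end of the block. By Lemma 2(3), this lowers no level $a^\sigma_f>\kappa$ of an edge of positive mass.

**Targets.** A block edge has mass $x_e^\sigma$. All probabilities concerning its probe are conditional on the draw of its block.

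A piece $j$ of mass $\xi_j$ has *target* $\tau_j=c\,\xi_j+2\delta b_j$. Its *bonus* $b_j$ is 0 for edges outside $T$. For favored edges $b_j=\xi_j$, with two exceptions.

- A block edge has bonus $x_e$ in every draw.
- A two-piece edge with a private endpoint has bonus $x_e$ on its first piece and 0 on its second.

**Holding slots.** Each favored piece is *marked* independently with probability $\theta\xi_j$. Marked pieces are *held*.

Call an edge *exposed* if it ignores no endpoint, has two pieces, and has a private endpoint of level at most $\kappa$. Exposed edges are not favored. Let such an edge $e$ have first piece of mass $\xi_1$, and let its owner have level $a$. If another piece in the slot of its second piece is held, then its first piece is held with probability $\xi_1/(\xi_1+a-x_e)$. We apply this rule to the slots from back to front.

A piece is *refused* if a later piece in one of its slots is held. The one exception is that a held piece of an exposed edge is never refused.

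> **Algorithm 2.** Every slot has a flag, initially down. Every piece $j$ is *activated* independently with a dumping factor $\alpha_j$, chosen so that it is probed with probability $\tau_j$. Process the pieces in order.
>
> 1. A piece is *open* if its edge is unprobed, its endpoints are unmatched, its flags are down, and it is not refused. Probe it if it is open and held or activated. A failed probe raises the flags of its slots.
> 2. An activated tiny rival of $f$ treats a flag raised by $f$ as down.
> 3. If an edge private at $v$ ends up unprobed, flip a coin of bias $p_e$. If the coin succeeds, lower the flag of the slot in progress at $v$.

In the analysis each edge has one *coin*, which serves for its probe or for step 3. A piece is *triggered* if it is held or activated.

Two kinds of probes are only simulated, which does not change the process.

- A probe of $f$ is simulated if one of its tiny rivals is activated.
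- A probe at $v$ is simulated if a later piece that ignores $v$ is triggered.

The timeouts are then respected. If a piece ignoring $v$ is triggered, there is at most one real probe at $v$. Otherwise each slot has at most one real probe, plus one for each unprobed private edge that lowers its flag. Lemma 3 applies.

### 3.3 Analysis

Fix a piece $j$ of $e=uv$, and assume that all earlier pieces meet their targets. Let $\xi^{\le}$ and $b^{\le}$ be the total mass and bonus of the pieces of $e$ up to and including $j$.

Consider an earlier piece $i$ of another edge $f$ at $v$. It has *kill share* $p_f\xi_i$. If it lies in the same slot as $j$, it also has *flag share* $(1-p_f)\xi_i\bar p(K)$, where $K$ is the set of edges private at $v$ between $i$ and $j$. Edges of earlier blocks are counted with mass $x_f$.

Let $B_v$ be the sum of all these shares. Let $m_v\le1$ be the same sum with $b_i$ in place of $\xi_i$. Both are 0 if $e$ ignores $v$. Define the *slack*
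$$S=2-B_u-B_v-\xi^{\le}.$$

Let $X_v$ be the event that another edge has matched $v$, or holds up the flag of the slot of $j$ at $v$. A flag stays up past a private edge only if the coin of that edge fails. Hence
$$\Pr[X_v]\le cB_v+2\delta m_v.\tag{3}$$

Advancing introduces small errors. The advanced edges have total $z$-value at most $\kappa'$ at any private endpoint, and there are at most $3/\mu^2$ of them per slot. Moving them, and revealing their coins early, changes (3) and the bounds below by $O(\kappa'/\mu^2)$. This is much less than $\delta'$, and we suppress it.

**Lemma 4.** *We have $S\ge0$. If both endpoints are shared, then $S\ge\xi^{\le}$. If the owner is shared and the other endpoint is private, then $S$ is at least the level of the latter. If $e$ ignores an endpoint, or is favored and has a private endpoint, then $S\ge\kappa^2/8$. Finally,*
$$\Pr[j\text{ is open}]\ge\tau_j+S/5+2\delta'-2\delta(m_u+m_v-1)+\Pr[X_u\cap X_v].\tag{4}$$

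*Proof.* If $e$ ignores an endpoint, then $x_e\le\frac32\kappa'$ and $S\ge\frac12$. Otherwise let $u$ be the owner, and put $S_u=1-B_u-\xi^{\le}$ and $S_v=1-B_v$.

At a shared endpoint the flag shares sum to at most $U$, and $x_e$ is at most the level. With (F1), this gives $S_u\ge0$ for a shared owner and $S_v\ge\xi^{\le}$ for a shared $v$. For a private $v$, $S_v$ is its level, which is at least $z_e$.

For a block edge, $S_u\ge-z_e+z_e^2/2$, or $S_u\ge-\kappa/2$ if the edge was moved. If $e$ is favored and $v$ is private, then $S_v>\kappa$. The claims on $S$ follow.

Next we bound refusals. By (F1), the later mass in the slot of $j$ is at most $S_v$ at $v$ and at most $S_u$ at $u$. The exception is when $j$ lies in the second slot of $e$ at $u$. The bound there is $S_u+\xi_1$, where $\xi_1$ is the mass of $e$ in its first slot.

By backward induction, the expected number of marks that cause a piece $i$ to be held is therefore at most $\theta\xi_i$. So a refusal has probability at most $\theta(S+\xi_1)$, where the term $\xi_1$ occurs only in the exceptional case.

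If $e$ is not exposed, then $S\ge\min\{\xi_1,\kappa\}$ in that case, and the bound is at most $S/8$. Suppose $e$ is exposed and its first piece is held. That piece finds its flag down, so it is probed unless an endpoint is already matched. A refusal of the second piece thus matters only when the first is not held. This has probability at most $\theta S_u\le S/8$.

Earlier pieces of $e$ are probed with total probability equal to the sum of their targets. Combining this with (3),
$$\Pr[j\text{ is open}]-\tau_j\ge1-c(2-S)-2\delta(m_u+m_v+b^{\le})-S/8+\Pr[X_u\cap X_v].$$
Since $c\ge3/8$ and $2\delta b^{\le}\le S/20$, we obtain (4). ∎

We prove by induction over the pieces that
$$\Pr[j\text{ is open}]\ge\tau_j+S/6+\delta'.\tag{5}$$
For a tiny rival, the flags of step 2 count as down in (5). A piece is held with probability at most $\theta\xi_j\le\tau_j$. So (5) shows that a suitable dumping factor exists, and that
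$$\alpha_j\le\tau_j/(\tau_j+S/6+\delta').\tag{6}$$
The next lemma is the main part of the inductive step.

**Lemma 5.** *Suppose that (6) holds for all earlier pieces, that $S<\kappa^2/8$, and that $m_u+m_v>1+4\mu$. Then either $\Pr[X_u\cap X_v]\ge\eta$, or $j$ is a rival of a favored edge whose flag share is at least $\mu$.*

*Proof.* In this proof, "constant" means a positive number that depends only on $\kappa$ and $\zeta$.

**Witnesses.** A *witness* at $u$ is an earlier favored piece of an edge $uy\ne e$, together with a mode, *kill* or *flag*. We call $y$ its *partner*, unless the edge ignores $y$, in which case it has no partner.

Its weight is its share in that mode, with two exceptions. An edge in the block of $e$ has weight $z_{uy}$. A two-piece edge with a private endpoint has flag weight 0. The weights sum to $m_u$. Witnesses at $v$ are defined in the same way.

Take a witness at $u$ and one at $v$, of weights $\beta$ and $\beta'$. Assume that they have no common partner, or that the earlier one is in flag mode. Let $\Omega$ be the following event.

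- (a) Both pieces are marked. In kill mode the coin succeeds. In flag mode it fails, and so do the coins in the corresponding set $K$. If a partner owns the block of its witness, the draw gives it level above $\kappa$ there.
- (b) No other piece in the slots of either witness is held. No earlier piece of the same edges is triggered.
- (c) No probe at a partner succeeds before its witness.

On $\Omega$, each witness is probed unless $u$, respectively $v$, is already matched. So $X_u\cap X_v$ holds, unless an advanced or tiny piece of $e$ interferes. That has probability $O(\kappa'/\delta')$.

**The probability of $\Omega$.** Condition (a) has probability at least a constant times $\beta\beta'$. Here we use that favored edges are not late. We also use that a favored edge preceding $e$ in its block has mass above $\kappa/2$; by Lemma 4, such a block edge $e$ is not favored.

For (b), let $\chi$ be the probability that the mark of the later witness causes a hold in a slot of the earlier one. This is 0 without a common partner. All other marks cause a forbidden hold with probability at most $4\theta$. By Lemma 4 and (6), the earlier pieces of the two edges stay untriggered with constant probability.

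For (c), consider a partner $y$. Its level exceeds $\kappa$ up to the witness. The following four requirements suffice.

- All coins in the earlier runs at $y$ fail. By Lemma 2(2), this has probability at least $\kappa$. No flag at $y$ is then lowered before the run containing the witness.
- The coins of the advanced edges private at $y$ fail. Their probabilities sum to at most $\kappa'/\kappa$.
- The earlier triggered edges in the run of the witness fail. These edges have $p_f\le2/3$. For each of them $\tau+S/6$ is at least a fixed multiple of $\kappa$, so by (6) it is triggered with probability $O(\tau/\kappa)$. Hence the expected sum of $p_f$ over the triggered ones is $O(1/\kappa)$. This remains true given the draws of the blocks containing $e$ and the two witnesses. The inequality $1-p\ge e^{-2p}$ and Jensen's inequality give a constant probability.
- All shared probes at $y$ fail. There are at most two per slot, each with $p\le1-\varphi$. By (F2) and Lemma 2(1), the largest probabilities in these slots sum to at most $2+1/\kappa$. So this has constant probability, whichever pieces are probed.

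To combine these bounds, condition on (a), expose all randomness except the coins, and then expose the remaining coins in order. Our requirements are decreasing in the remaining marks and activations, so Harris' inequality allows us to multiply. Thus $\Pr[\Omega]$ is at least a constant times $\beta\beta'(1-\chi-4\theta)$.

Let $Z$ count the pairs whose event $\Omega$ occurs. Then $Z\le Z_uZ_v$, where $Z_u$ counts the marked pieces at $u$ that have a successful coin or lie in the slot of $j$. Given the draws of the blocks owned by $u$, the variable $Z_u$ is at most three times a sum of independent indicators of total mean at most 2. So $\mathbb E[Z^2]=O(1)$ by Cauchy–Schwarz.

Since $\Pr[Z>0]\ge\mathbb E[Z]^2/\mathbb E[Z^2]$, it suffices to show that $\sum\beta\beta'(1-\chi-4\theta)$ is at least a constant, for some family of such pairs.

**Finding pairs.** Let $g_y$ and $h_y$ be the total weights with partner $y$ at $u$ and at $v$. Each edge without a partner forms a group of its own. Note that $m_u,m_v\ge4\mu$.

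Suppose first that $g_y+h_y\le1+2\mu$ for all $y$, and take $y$ maximizing $h_y$. Then either $m_v-h_y\ge\mu$, or $h_y\ge3\mu$ and $m_u-g_y\ge\mu$. In both cases the pairs from different groups have total weight at least $3\mu^2$.

Suppose now that $g_y+h_y>1+2\mu$ for some $y$. By symmetry, let $f=uy$ precede $f'=vy$.

*Case 1: $f$ has flag weight at least $\mu$.* Take its first piece $i$ of flag weight at least $\mu/3$, and pair it with all witnesses of $f'$.

We have $\chi=0$ unless both edges are shared at $y$ and $i$ lies in the last slot of $f$ at $y$. This is because holds do not propagate past the favored edge $f$.

In the remaining situation, the pieces of that slot outside $f$ have mass at most $1-g_y+2\mu/3\le h_y-4\mu/3$. By the bound on holds in the proof of Lemma 4, $\sum\beta'\chi$ is at most this mass. So in either situation $\sum\beta'(1-\chi-4\theta)\ge\mu$.

*Case 2: $f$ has flag weight below $\mu$.* Then $z_f\ge\mu$ and $h_y>1-z_f+\mu$. As $z_{f'}\le1-z_f$, the edge $f'$ has flag weight at least $\mu$. Moreover $x_{f'}\ge h_y$ exceeds the level of $y$, so $f'$ is private at $y$. Having positive flag weight, it is a single piece, and $j$ is its rival. ∎

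We now prove (5). It follows from (4) if $S\ge\kappa^2/8$, if $m_u+m_v\le1+4\mu$, or if $\Pr[X_u\cap X_v]\ge\eta$.

Otherwise $j$ is a rival as in Lemma 5. It is not light, because light rivals were advanced. If it were not tiny, Lemma 4 would give $S>\kappa$. So it is tiny. Step 2 then removes a flag share of at least $\mu$ from (3), which more than pays for the deficit of at most $2\delta$. This completes the induction.

**Lemma 6.** *Algorithm 2 has expected profit at least $(\frac12-\delta-2\delta')LP+2\delta\,w(T)$.*

*Proof.* The targets are worth $c\,LP+2\delta w(T)$. It remains to bound the loss from simulated probes.

By (6), a piece is triggered with probability $O(\tau_j/\delta')$. The triggers that cause it to be simulated are independent of its own trigger. They have total probability $O(\kappa'/(\mu\delta'))$. So we lose a fraction $O(\kappa'/(\mu\delta'^2))\le\delta'$ of the value. ∎

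## 4 Patching

### 4.1 Nearly certain edges

**Lemma 7.** *If $w(D)\ge\zeta\,LP$, we can obtain expected profit $(\frac12+\kappa\zeta/8)LP$.*

*Proof.* Let $D'$ be the set of all edges with $p_e>1-\varphi$. For these edges, replace $(p_e,x_e)$ by $(1,z_e)$. The new vector is feasible: in any list, keep such an edge with its old probability, and skip it otherwise.

Schedule the new instance. Run Algorithm 2 on the edges outside $D'$, with no adjustments, no favored edges, and $c=\frac12-\delta'$. The union bound of Lemma 4 alone shows that all targets are met.

Let $\ell_v=z(D'\cap E(v))$. The edges of $D'$ at $v$ lie in its last slot, and $F=\ell_v$ just before them. By (3), both endpoints of $e=uv\in D'$ are unmatched with their flags down with probability at least $(\ell_u+\ell_v)/2$.

For $e\in D'$ put $y_e=z_e(1+\kappa\mathbf 1[e\in D])/(\ell_u+\ell_v)$. Edges of $D$ have $\ell_u,\ell_v>\kappa$, so $y_e\le z_e/\ell_u$ always holds. Thus $y$ is a fractional matching.

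Also $y_e\le\frac{1+\kappa}4(z_e/\ell_u+z_e/\ell_v)$. So any $k\ge3$ nodes span $y$-value at most $k/3\le(k-1)/2$. By Edmonds' theorem, we can independently sample a matching with marginals $y$. We probe its available edges.

The total profit is at least $(\frac12-\delta'-\varphi)LP+\kappa\,w(D)/4$, which proves the lemma. ∎

### 4.2 Late edges

The *host* of a late edge is an endpoint at which it is late, preferring the endpoint that is not the owner. The other endpoint is its *guest*.

Let $L$ be the set of late edges whose guest has level at most $\sqrt\kappa$ before the edge, or before its block. Let $G$ be the set of the other late edges. We record three facts.

- The edges late at $v$ have total $z$-value at most $3\kappa$. At most $2\kappa$ comes from a block in which the level crosses $\kappa$, and at most $\kappa$ from the rest. By (F1), they have mass at most $\kappa$ in each slot.
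- If the host of $e$ is its owner, then $x_e\le8\kappa$, by Lemma 2(3).
- For $e\in G$, the level of the host drops to $\kappa$ or below at a strictly earlier edge or block than the level of the guest. So we can order the nodes with every guest before its hosts.

**Lemma 8.** *We can obtain expected profit $\kappa^{-1/4}w(L)/2$.*

*Proof.* Every edge of $L$ has $x_e=O(\sqrt\kappa)$. The $z$-value of $L$ at any node and its mass in any slot are also $O(\sqrt\kappa)$.

Sample each edge with probability $\kappa^{-1/4}x_e$, and assign it to a piece in proportion to mass. Probe it if its endpoints are unmatched and no other sampled edge uses its slots. This fails with probability $O(\kappa^{1/4})$. ∎

At each node $v$, *set aside* one probe for each private edge of $G$ hosted by $v$. Also set aside one probe for each slot consisting only of edges late at $v$. Let $t'_v$ be the remaining timeout.

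At most two further slots contain edges late at $v$; call them *mixed*. If $v$ has a mixed slot, then $t_v'\ge2$. Indeed, the earlier edges that are not late at $v$ have $z$-value at least $1-4\kappa$, and one slot or private edge accounts for at most $2/3$ of it.

Let $G_v$ be the set of edges of $G$ with guest $v$. Let $Y_v$ be the total mass of the favored edges at $v$, and let $\lambda_v$ be their $z$-value.

**Lemma 9.** *We can compute two random lists on $G_v$, both of length at most $t_v'$ and with reach vector $(1-3\sqrt\kappa)x$.*

1. *With probability at least $\lambda_v$, the first list is shorter than $t'_v$ and fails entirely.*
2. *The second list has length at most $t_v'-\lfloor Y_v\rfloor$. If $Y_v<1$, it is shorter than $t_v'$ with probability at least $Y_v$.*

*Proof.* Go through the original sch_edule at $v$. Attempt each edge of $G_v$ with overall probability $(1-3\sqrt\kappa)x_e$. Simulate each shared favored edge with overall probability $x_e$. Skip the other edges. Make at most one attempt per slot, and stop at the first success.

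We check that these probabilities are attainable. The process is still running with probability at least the level. It is running with an unused slot with probability at least $F$. Both statements persist across a run, because we attempt private edges regardless of the slot, and $F$ is scaled by at most $a'/a$. So all shared pieces can be served.

A private edge of $G_v$ not owned by $v$ has $x_e\le8\kappa$, which is below the level. In a block owned by $v$ we follow the draw. The excess of at most $z_e\le3\kappa$ in Lemma 2(3) is absorbed by the factor $1-3\sqrt\kappa$, because the block starts at level above $\sqrt\kappa$.

The first list consists of the edges of $G_v$ attempted when all of them fail. Its expected length is at most $t_v'-Y_v$. If $v$ has a private favored edge, this list is always shorter than $t_v'$, and it fails with probability at least $\lambda_v$. Otherwise a simulated success has probability $\lambda_v$, and it leaves a short list that failed.

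For the second list, we show that $M$ in (1) is concave. Let $\omega$ be the current largest weight. The sequence $\omega-M(k)$ is log-convex: step (1) inserts the slope $\ln(1-p_e)$ into the sorted slopes of its logarithm, and raising $\omega$ adds a constant.

Hence $M$ is concave for all weights. By separation, the reach vector of the first list lies in
$$(1-s)P_v(t_v'-\lfloor Y_v\rfloor)+s\,P_v(t_v'-\lfloor Y_v\rfloor-1),\qquad s=Y_v-\lfloor Y_v\rfloor.$$
The ellipsoid method finds a decomposition. ∎

**Lemma 10.** *There is an absolute constant $g>0$ such that the following holds for all small enough $\kappa$. We can obtain expected profit $w(G)-O(\sqrt\kappa)LP$. If $w(T)\ge\max\{0.4\,LP,\;w(G)-10^{-7}LP\}$, we can obtain $w(G)+g\,LP$.*

*Proof.* Normalize $LP=1$. Let $\gamma$ be a small absolute constant. Call $v$ *heavy* if $\lambda_v\ge\gamma$, and *light* otherwise. Let $T_h$ be the set of favored edges with two heavy endpoints.

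The *head* of a list is its shortest prefix with $\sum p_e\ge\frac14$, or the whole list if there is none. As $p_e\le2/3$, a head fails with probability at least $\frac14$. Let $R$ be the total expected profit of the second lists outside their heads.

**Common rules.** Guests act before their hosts, and they *offer* the edges of their lists. An offer is assigned to one of its pieces in proportion to mass. It is simulated if any of the following happened earlier.

- An offer made to one of its endpoints succeeded.
- The guest received an offer in a mixed slot.
- The host received an offer in the same slot, or in any mixed slot if this slot is mixed.

Each node accepts at most $\max\{1,\lfloor Y_v\rfloor-1\}\ge Y_v/3$ favored probes. Suppose favored edges are sampled with probability $\rho x_e$. Given that one is sampled, each endpoint has used up this allowance with probability at most $3\rho$. It is matched by another favored edge with probability at most $\rho$.

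In Strategies II and III, a node is *claimed* if a favored edge is sampled at it (in III, offered to it). This has probability at most $\rho Y_v$.

- If $\sqrt\gamma\le Y_v<1$, we couple the second list so that it is short whenever $v$ is claimed. Its overall distribution is unchanged.
- If $Y_v<\sqrt\gamma$, a claimed node only simulates its list. This costs $O(\rho\sqrt\gamma)$ in total.

These rules respect all timeouts. Below, a list is drawn with conditional probabilities at most $1/\sqrt\gamma$ times the unconditional ones, and reaches grow by a factor of at most 4. Hosts receive $z$-value $O(\kappa)$, and mass $O(\kappa)$ per slot. So conflicts among offers cost $O(\kappa/\gamma)$.

**Strategy I.** Node $v$ runs its first list if $Y_v<1$, and its second list otherwise. This already proves the first claim.

Each heavy node ends unmatched by its own list, with its allowance available, independently with probability at least $\gamma$. Now sample the edges of $T_h$ with $\rho=\gamma^2/20$, and probe them where possible. The profit is at least
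$$w(G)+\gamma^4w(T_h)/40-O(\sqrt\kappa/\gamma).$$

**Strategy II.** Sample all favored edges in advance with $\rho=10^{-3}$. Run only the heads of the second lists, and then probe the sampled edges where possible. A sampled edge is probed with probability at least $\frac1{16}-8\rho-O(\kappa/\gamma)\ge\frac1{20}$. The profit is at least
$$w(G)-R+w(T)/20000-O(\sqrt\gamma+\sqrt\kappa/\gamma).$$

**Strategy III.** Orient each edge of $T\setminus T_h$ towards a light endpoint. Each node is *early* independently with probability $\rho$.

Early nodes act first and accept no offers. An early node $v$ runs a list with reach vector $x|_{E(v)}$ from LP-CONF. It offers $G_v$ and its outgoing favored edges, and simulates the rest.

The other nodes then run their second lists. An edge whose host is early is skipped if it lies in the head, and simulated otherwise.

The favored offers earn $\rho\,w(T\setminus T_h)-O(\rho^2+\kappa/\gamma)$. They match a given node with probability at most $\rho\gamma$, which costs the edges of $G$ a total of $O(\rho\sqrt\gamma)$.

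Each edge of $G$ loses a factor $1-\rho$ to an early host. The graph is simple, so the list of a guest is independent of which of its hosts are early. Skipping therefore multiplies the reach beyond the head by
$$\prod_{e\in\text{head}}\frac{1-p_e+\rho p_e}{1-p_e}\ge1+\rho/4.$$
The profit is at least
$$w(G)+\rho\big(w(T)-w(T_h)-w(G)+R/4\big)-O(\rho^2+\rho\sqrt\gamma+\sqrt\kappa/\gamma).$$

**Choosing a strategy.** If $R\le10^{-5}$, use Strategy II. Otherwise, if $w(T_h)\ge10^{-6}$, use Strategy I. In the remaining case use Strategy III, where the coefficient of $\rho$ exceeds $10^{-6}$. Take $\gamma$ and the $\rho$ of Strategy III to be small absolute constants, and then take $\kappa$ small. Every case gains an absolute constant over $w(G)$. ∎

### 4.3 Proof of Theorem 1

Let $\zeta=\min\{g/10,10^{-8}\}$. Choose a constant $\kappa_1$ small enough for all the lemmas above. We also require that $2\kappa_1^{1/4}\le\zeta$, and that the error term in the first claim of Lemma 10 is at most $\zeta\,LP/2$.

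Let $\kappa_{i+1}$ be the value of $\kappa'$ that corresponds to $\kappa=\kappa_i$. The schedule and the rivals do not depend on $\kappa$, so each edge is undecided for at most $1+6/\mu$ indices $i$. Among the first $\lceil(1+6/\mu)/\zeta\rceil$ indices, one therefore has $w(N)\le\zeta\,LP$. Fix it.

Lemmas 6, 7 and 8 each give more than $LP/2$, by a constant factor, unless
$$w(T)<(\tfrac12+\zeta)LP,\qquad w(D)<\zeta\,LP,\qquad w(L)<\zeta\,LP.$$

In that case $w(G)>(\frac12-4\zeta)LP$. If $w(G)\ge(\frac12+\zeta)LP$, the first claim of Lemma 10 gives $(\frac12+\zeta/2)LP$. Otherwise $w(T)\ge(\frac12-4\zeta)LP\ge w(G)-5\zeta\,LP$, and the second claim gives $(\frac12+6\zeta)LP$.

All these quantities can be computed before any probe is made, so we know which algorithm to run. Only constantly many values of $\kappa$ occur. Hence the expected profit exceeds $LP/2$ by an absolute constant factor. Lemma 1 and Appendix A complete the proof. ∎

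## A Computing the Dumping Factors

We compute the factors in schedule order, once for each piece and each draw of its block. The draws have polynomial support.

Given the earlier factors, the probability that piece $j$ is probed is an affine function of $\alpha_j$. By (5), its slope is at least a constant. We estimate the two coefficients by simulating the process.

Fix any inverse polynomial $\sigma$. By Chernoff's bound, polynomially many simulations meet every target within additive error $\sigma$, except with exponentially small probability.

These errors change (3), (4) and the sums of triggering probabilities in Lemma 5 by $O(|E|\sigma)$ times a constant. For small enough $\sigma$, this fits in the unused slack: the proof of (5) spends only $\delta'/2$ of the term $2\delta'$ in (4), and retains $\delta'$. Since $LP\ge\max_ew_ep_e$, the lost profit is $O(|E|\sigma)\,LP$, which is negligible. The timeouts are respected whatever the estimates are.
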